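\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\Im{\operatorname{Im}}

\title[Separation of N\'eron models]{The Hausdorff property of N\'eron models\\ of intermediate Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D07.}
\keywords{N\'eron model; admissible normal function; intermediate Jacobian; SL(2)-orbit}

\begin{document}
\begin{abstract}
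The N\'eron model of Brosnan, Pearlstein and Saito graphs all admissible normal functions of a variation of Hodge structure over a base of any dimension.
We determine when it is a Hausdorff space: two points of a fiber are inseparable exactly when they become equal in the N\'eron model over some disk.
For a normal crossing boundary this is a condition on limiting Hodge classes.
It can fail in the presence of non-torsion singularities, and we obtain a Hausdorff analytic N\'eron model with an infinite group of components.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a complex manifold and $S^*$ the complement of a nowhere dense closed analytic subset.
Let $\cH$ be a variation of polarized Hodge structure (VHS) of weight $-1$ over $S^*$, with torsion-free lattice.
A {\it N\'eron model} extends the family of intermediate Jacobians of $\cH$ to $S$ in such a way that admissible normal functions (ANF) \cite{Sa2} extend to sections.

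Over a disk, Green, Griffiths and Kerr \cite{GGK} constructed such a model, and Saito \cite{Sa3} proved the Hausdorff property when the boundary is a smooth divisor.
Brosnan, Pearlstein and Saito \cite{BPS} then constructed a model $J\to S$ for an arbitrary boundary.
Its fibers are extensions
$$0\to J^0_s\to J_s\to G_s\to 0,$$
where $J^0_s$ is a connected complex Lie group and $G_s$ is the group of {\it singularities} of ANF at $s$.
When $\dim S\geq 2$, the group $G_s$ can be infinite.

Schnell \cite[\S 1]{Sc} points out that it is not clear from this construction whether the resulting space is Hausdorff.
He constructs a different identity component, which is a Hausdorff analytic space mapping continuously onto $J^0$, and he enlarges it so as to graph the ANF with torsion singularities.
On the basis of examples, he argues that these appear to be the largest class of ANF for which a Hausdorff N\'eron model exists \cite[\S 3]{Sc}.
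For abelian varieties, non-separated components also occur in the model of Young \cite{Y}, and Holmes \cite{Ho} gave a criterion for the existence of separated algebraic N\'eron models of Jacobians.

In this paper we find the inseparable pairs of points of $J$ for every $\cH$.
If the boundary has normal crossings and the monodromy is unipotent, the topology on $J^0$ is the ordinary one induced from the Zucker space.
The general case is reduced to this one by a resolution, and Definition \ref{top} fixes the form of the reduction that we use.

A {\it test disk} at $s$ is a holomorphic map $\gamma:\Delta\to S$ such that $\gamma(0)=s$, $\gamma(\Delta^*)\subset S^*$ and $\gamma^*\cH$ has unipotent monodromy.
It induces a homomorphism $\gamma^*$ from $J_s$ to the central fiber of the Green--Griffiths--Kerr model of $\gamma^*\cH$.

\begin{thm}[Theorem \ref{main}]
Two points $x_1,x_2\in J_s$ have no disjoint neighborhoods if and only if $\gamma^*x_1=\gamma^*x_2$ for some test disk $\gamma$ at $s$.
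\end{thm}

This has the following consequences.
\begin{itemize}
\item The identity component, and more generally the union of the torsion components, is always Hausdorff (Corollary \ref{torsion}).
\item In the unipotent normal crossing case, $J$ fails to be Hausdorff exactly when a singularity is represented by limiting Hodge classes, not all zero, which satisfy a positive linear relation (Corollary \ref{criterion}).
\item For families of abelian varieties, every non-torsion singularity is of this kind (Corollary \ref{classical}).
\item In general this is false. There is a VHS over $(\Delta^*)^2$ with $G_0$ infinite for which all ANF are graphed by a Hausdorff analytic space (Proposition \ref{example}).
\end{itemize}

The main point is Theorem \ref{limit}, which describes the limit points in $J^0$ of the graph of an ANF.
We treat sequences by the rescaling method of \cite{CDK}, which was applied to normal functions in \cite{BP} and \cite{Sc}.
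Like Schnell, we use the boundedness of the canonical splitting from \cite{KNU}, and limits of the same shape occur in his study of graphs.
His estimates, however, assume control of derivatives of the period map, which convergence in $J^0$ does not give.
We instead lift the limit point to a bounded sequence of vectors killed by the monodromy in the direction of approach (Lemma \ref{lift}).
We then show that this sequence eventually coincides with the given integral classes, by working modulo a rational subspace chosen according to the size of the difference.

\section{Preliminary}
In this section we define $J$ and its topology.
The projection $J\to S$ will be continuous, so that separation is a local question on $S$.
We shrink $S$ whenever necessary.

\subsection{Normal functions and their values}
Let $j:S^*\hookrightarrow S$.
An ANF $\nu$ on an open set $O\subset S$ is an extension
$$0\to\cH\to\cE\to\ZZ(0)\to 0$$
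of variations of mixed Hodge structure (MHS) over $O\cap S^*$, admissible with respect to $O$.
An element of $\cE$ is said to be {\it over $1$} if its image in $\ZZ(0)$ is $1$.
For $s\in O$ we put
$$K_s:=(j_*\cH_{\ZZ})_s,\qquad L_s:=(j_*\cE_{\ZZ})_s.$$
We use the following facts (\cite{Sa1}, \cite{BPS}).
\begin{itemize}
\item $0\to K_s\to L_s\to\ZZ(0)$ is an exact sequence of MHS, and $K_s$ has weights $\leq -1$.
\item Pulling back by a holomorphic map whose image meets $S^*$ induces morphisms of MHS on these groups.
\item The $K_s$ form an admissible variation on each stratum of a suitable analytic stratification of $S$.
\item In the unipotent normal crossing case, $K_s$ and $L_s$ are the monodromy invariant parts of the limiting MHS.
\end{itemize}

We say that $\nu$ is {\it nonsingular} at $s$ if $L_s\to\ZZ$ is surjective.
This is an open condition on $s$.
An integral element of $L_s$ over $1$ then has a class in $L_{s,\CC}/F^0=K_{s,\CC}/F^0$, and it defines the value
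$$\nu(s)\in J^0_s:=K_{s,\CC}/(F^0+K_s).$$
A vector $\kappa\in K_{s,\CC}$ is a flat section of $\cH$ near $s$.
Its image in the intermediate Jacobians is a nonsingular ANF $\nu_{\kappa}$, whose value at $s$ is the class of $\kappa$.

\subsection{The identity component}
We fix a proper surjective holomorphic map $\sigma:S'\to S$ from a manifold such that $\sigma^{-1}(S\setminus S^*)$ is a normal crossing divisor and $\sigma^*\cH$ has unipotent local monodromy.
Such a map exists locally on $S$: trivialize $\cH_{\ZZ}/3$ by a finite cover and resolve singularities.
In the unipotent normal crossing case we take $\sigma=\mathrm{id}$.

Let $\cH_e$ be the Deligne extension of $\sigma^*\cH$, and let $\cV\to S'$ be the total space of $\cH_e/F^0$.
By strictness of morphisms of MHS, we have the subset
$$B:=\bigsqcup_{s'\in S'}K_{\sigma(s'),\CC}/F^0\subset\cV,$$
to which we give the subspace topology.

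\begin{dfn}\label{top}
The {\it identity component} is $J^0:=\bigsqcup_{s\in S}J^0_s$, with the quotient topology from $B$.
\end{dfn}

Let $X$ be the fiberwise quotient of $B$ by the lattices $K_{\sigma(s')}$, and let $q:X\to J^0$ be the induced map.
Each lattice element extends to a continuous local section of $B$.
Hence $B\to X$ is open.
It follows that $X$ is first countable and that convergent sequences in $X$ lift to convergent sequences in $B$.
If $\sigma=\mathrm{id}$, then $J^0=X$ is a subspace of the Zucker space $\cV/j_*\cH_{\ZZ}$, and the next lemma is trivial.

\begin{lem}\label{closed}
The map $q$ is closed.
\end{lem}
\begin{proof}
Let $s'_m\to s'$ and $s''_m\to s''$ be sequences in $S'$ with the same image $s_m$ in $S$, and let $\kappa_m\in K_{s_m,\CC}$.
We claim that if $\kappa_m$ tends to $0$ in $\cV$ along $s'_m$, then it does so along $s''_m$.

Stratify $S'\times_SS'$ compatibly with the stratification of $S$ and with the normal crossing strata of the two factors.
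It is enough to treat subsequences, so we may assume that the points $(s'_m,s''_m)$ lie in one stratum $T^*$ and converge in a resolution $T$ of its closure, with $T\setminus T^*$ a normal crossing divisor.
Let $\cK\subset\cK'$ be the pull-backs to $T^*$ of the invariants of $\cH$ and, by the first projection, of the invariants of $\sigma^*\cH$.
These are admissible variations with unipotent local monodromy.

On the closure of a stratum of $S'$, the Deligne extension of the invariants is the common kernel in $\cH_e$ of the residues along that stratum.
Its fibers are sub-MHS of the limiting MHS.
Deligne extensions commute with pull-back, and $\cK\subset\cK'$ induces inclusions of limiting MHS.
By strictness, $\cK_e/F^0$ is therefore a subbundle of the pull-back of $\cV$ to $T$ by the first projection.
The same holds for the second projection.
Thus both conditions in the claim say that $\kappa_m\to 0$ in $\cK_e/F^0$.

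Now let $C\subset X$ be closed, and let $y_m\in q^{-1}q(C)$ converge to $y$.
Choose representatives $\kappa_m\to\kappa$ in $B$, over $s'_m\to s'$.
Choose $y''_m\in C$ over $s''_m$ with $q(y''_m)=q(y_m)$.
Since $\sigma$ is proper, we may assume $s''_m\to s''$.
Extend $\kappa$ to a flat section and apply the claim to $\kappa_m-\kappa$.
We find that $y''_m$ converges to the class of $\kappa$ over $s''$.
This class lies in $C$, so $y\in q^{-1}q(C)$.
\end{proof}

\subsection{The N\'eron model}
Let $J_s$ be the group of germs of ANF at $s$ modulo the nonsingular germs with value $0$.
We write $\langle\nu\rangle_s$ for the class of $\nu$.
Thus
\begin{equation}\label{zero}
\langle\nu\rangle_s=0\iff L_s\cap F^0\text{ contains an integral element over }1.
\end{equation}
The germs $\nu_{\kappa}$ show that the nonsingular classes form a subgroup isomorphic to $J^0_s$.
The quotient $G_s:=J_s/J^0_s$ is a subgroup of the finitely generated group $(R^1j_*\cH_{\ZZ})_s$.
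Over a disk, this representation of every point of the model by a germ of ANF is used in \cite[\S 4.2]{Ha}.

\begin{dfn}[cf.\ \cite{GGK}, \cite{BPS}]\label{neron}
The {\it N\'eron model} is $J:=\bigsqcup_{s\in S}J_s$, with the topology for which the map
$$J^0|_O\to J;\quad x\mapsto x+\langle\nu\rangle_s\quad(x\in J^0_s)$$
is an open embedding for every ANF $\nu$ on an open set $O\subset S$.
\end{dfn}

Two such charts overlap over the open set where the difference of the two ANF is nonsingular.
The transition map lifts locally to the translation of $B$ by a continuous section, so the definition makes sense.
Every point of $J$ lies on a continuous local section $s\mapsto\langle\nu\rangle_s$.
In particular, $J|_{S^*}$ is dense in $J$.

For a test disk $\gamma$ at $s$, we put $\gamma^*\langle\nu\rangle_s:=\langle\gamma^*\nu\rangle_0$.
This is well defined by (\ref{zero}).

\section{Sequences tending to the boundary}\label{seq}
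In this section and the next, $S=\Delta^n$, $S^*=(\Delta^*)^n$, the monodromy is unipotent and $\nu$ is an ANF on $S$.
Let $H_{\ZZ}\subset E_{\ZZ}$ be reference fibers of $\cH$ and $\cE$.
Let $N_1,\dots,N_n$ be the logarithms of the monodromy, some of which may be zero, and write $N(z):=\sum_jz_jN_j$.

By admissibility \cite{K}, the period map of $\cE$ has the form $\exp(N(z))\Psi(s)$, where $s_j=\exp(2\pi iz_j)$ and $\Psi$ is holomorphic on $\Delta^n$.
For $w\in\CC^n$ we put
$$F_w:=\exp(N(w))\Psi(0).$$
The relative weight filtration of $N(a)$ exists for every $a\in\RR_{\geq0}^n$.
For $a\in\RR^n_{>0}$ it is a fixed filtration $M$.
The pair $(M,F_w)$ is a MHS, and the $N_j$ are $(-1,-1)$-morphisms of it.
We write $K:=K_0$.

We identify $\cV_s$ with $E_{\CC}/\Psi^0(s)$.
The representatives of $\nu(s)$ in $\cV_s$ are the classes of $\exp(-N(z))h$, where $h\in E_{\ZZ}$ is over $1$.

\subsection{A normal form}
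Let $s_m\in(\Delta^*)^n$ tend to $0$, and choose liftings $z_m$ with real parts in $[0,1]$.
As in \cite{CDK}, after passing to a subsequence we can write
\begin{equation}\label{expand}
z_m=w_m+i\sum_{k=1}^dt_k\theta_k,\qquad w_m\to w,\qquad t_k/t_{k+1}\to\infty,
\end{equation}
where $\theta_k\in\RR^n$ is fixed, $t_k=t_k(m)>0$ and $t_{d+1}=1$.
Indeed, take for $\theta_1$ a limit direction of $\Im z_m$, project orthogonally to $\theta_1^{\perp}$, and repeat until the remainder is bounded.

Every coordinate of $\Im z_m$ tends to $+\infty$.
Hence, for each $j$, some $\theta_k$ has a nonzero $j$-th coordinate, and the first such coordinate is positive.
We add a large multiple of $\theta_{k-1}$ to $\theta_k$ for $k=2,\dots,d$ in turn, and adjust the $t_k$.
Then $\theta_k\in\RR^n_{\geq0}$, and the supports $I_k$ of the $\theta_k$ satisfy $I_1\subset\dots\subset I_d=\{1,\dots,n\}$.
We put
$$T_k:=N(\theta_k),\qquad Y_m:=\sum_kt_kT_k,\qquad F:=F_w.$$

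Let $E_{\CC}=\bigoplus I^{p,q}$ be the Deligne decomposition of $(M,F)$.
We have $I^{p,q}\subset H_{\CC}$ unless $(p,q)=(0,0)$.
Put
$$V:=\bigoplus_{p<0}I^{p,q},\qquad\Lambda:=\bigoplus_{p,q<0}I^{p,q},$$
and let $\pi:E_{\CC}\to V$ be the projection with kernel $F^0$.
The subspace $\Lambda$ is stable under complex conjugation.

The Lie algebra $\mathfrak{g}=\Hom(E_{\CC},H_{\CC})$ inherits a bigrading.
Near $s=0$ we can write
$$\exp(N(w))\Psi(s)=\exp(\Gamma(s))F,$$
where $\Gamma$ is holomorphic with values in $\bigoplus_{p<0}\mathfrak{g}^{p,q}$ and $\Gamma(0)=0$ (cf.\ \cite{P}).
Then
\begin{equation}\label{commute}
[N_j,\Gamma(s)]=0\quad\text{if }s_j=0.
\end{equation}
In fact, $e^{-\Gamma}N_je^{\Gamma}-N_j$ lies in $\bigoplus_{p\leq-2}\mathfrak{g}^{p,q}$, and on $s_j=0$ it lies in $F^{-1}\mathfrak{g}$ by transversality.

We trivialize $\cV$ near $0$ by
\begin{equation}\label{triv}
\cV_s\to V;\quad \xi\mapsto\pi\bigl(e^{-\Gamma(s)}e^{N(w)}\xi\bigr).
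\end{equation}
The subspace $K_{\CC}/F^0\subset\cV_0$ corresponds to $K_{\CC}\cap V$.
The class of $\exp(-N(z_m))h$ corresponds to
\begin{equation}\label{beta}
\pi\bigl(\beta_me^{-iY_m}h\bigr),\qquad\text{where }\beta_m:=e^{-\Gamma(s_m)}e^{-N(w_m-w)}\to1.
\end{equation}

\subsection{Rescaling}
Let $W^k$ be the monodromy weight filtration of $T_k$ on $H_{\RR}$, centered at $0$.
By \cite{CK}, it depends only on $I_k$.
It is therefore rational, and $N_j$ lowers it by $2$ for $j\in I_k$.
All the $N_j$ preserve $W^k$.
Since $T_k$ is a morphism, $W^k$ is a filtration by sub-MHS of $(M,F)$.
The filtration $W^d$ is a shift of $M$ on $H_{\RR}$.

The data $(T_1,\dots,T_d,F)$ generate a nilpotent orbit on $H$.
We use the SL(2)-orbit theorem in the following form.

\begin{thm}[\cite{CKS} Theorem 4.20]\label{cks}
There is a decomposition $H_{\RR}=\bigoplus_{l\in\ZZ^d}H_l$ with $W^k_r=\bigoplus_{l_k\leq r}H_l$ for all $k$ and $r$, which has the following property.
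Let $g_m$ act on $H_l$ by
$$\tau^l_m:=\prod_{k=1}^d(t_k/t_{k+1})^{l_k/2}.$$
Then $g_me^{iY_m}(F\cap H_{\CC})$ converges to the Hodge filtration of a pure Hodge structure of weight $-1$ on $H_{\RR}$.
\end{thm}

\begin{lem}\label{rescale}
The following hold on $H_{\CC}$.
\begin{enumerate}
\item $g_mY_mg_m^{-1}$ converges to an endomorphism $\hat N$, and $g_m\beta_mg_m^{-1}\to1$.
\item The conjugates by $g_m$ of the projections to the $I^{p,q}\cap H_{\CC}$ converge.
Their limits preserve each $H_{l,\CC}$ and define a decomposition $H_{\CC}=\bigoplus\hat I^{p,q}$ with $\overline{\hat I^{p,q}}=\hat I^{q,p}$.
\item Let $\hat F^0:=\bigoplus_{p\geq0}\hat I^{p,q}$. Then $e^{i\hat N}\hat F^0\cap H_{\RR}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
If an endomorphism $A$ preserves every $W^k$, its components have degrees $l$ with all $l_k\leq0$.
Hence $g_mAg_m^{-1}$ converges to the component of degree $0$.
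This limit vanishes if $A$ acts by zero on the graded quotients of $W^d$.

(1) The operator $T_k$ preserves all the filtrations and lowers $W^k,\dots,W^d$ by $2$.
Since $\prod_{r\geq k}(t_r/t_{r+1})=t_k$, the operator $t_kg_mT_kg_m^{-1}$ converges.
The operators $g_mN_jg_m^{-1}$ are bounded and $w_m\to w$, so it remains to show that $g_m\Gamma(s_m)g_m^{-1}\to0$.

Let $s_m^{(k)}$ be obtained from $s_m$ by setting the coordinates in $I_k$ equal to zero, with $s_m^{(0)}=s_m$.
Then
$$\Gamma(s_m)=\sum_{k=1}^d\bigl(\Gamma(s_m^{(k-1)})-\Gamma(s_m^{(k)})\bigr).$$
The $k$-th term is $O(e^{-ct_k})$ for some $c>0$.
By (\ref{commute}) it commutes with $T_1,\dots,T_{k-1}$, so it preserves $W^1,\dots,W^{k-1}$.
Conjugation by $g_m$ therefore multiplies its norm by at most a power of $t_k$.

(2) The projections preserve every sub-MHS, hence every $W^k$.
The projection to $I^{q,p}$ and the complex conjugate of the projection to $I^{p,q}$ agree on the graded quotients of $W^d$.
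The assertion follows from the first paragraph.

(3) By (1) and (2), $e^{i\hat N}\hat F^0$ is the limit of $g_me^{iY_m}(F^0\cap H_{\CC})$.
In a Hodge structure of weight $-1$, the subspace $F^0$ contains no nonzero real vector.
\end{proof}

\subsection{Liftings of a boundary point}
We need one consequence of the SL(2)-orbit theorem in the mixed case.

\begin{thm}[\cite{KNU} Theorem 0.5]\label{knu}
Let $(T_1,\dots,T_d,\tilde F)$ generate an admissible nilpotent orbit on $E$.
Then the unique real element of $\exp(i\sum_kt_kT_k)\tilde F^0$ over $1$ converges as all the ratios $t_k/t_{k+1}$ tend to $\infty$.
\end{thm}

\begin{lem}\label{lift}
Let $v\in K_{\CC}\cap V$.
There is a bounded sequence $c_m\in E_{\CC}$ over $1$ such that
$$Y_mc_m=0,\qquad\pi(c_m)=v,\qquad\Im c_m\in\Lambda.$$
\end{lem}
\begin{proof}
The map $Y_m:I^{0,0}\cap H_{\CC}\to I^{-1,-1}$ is bijective, because $M$ is the weight filtration of $Y_m$ on $H$ centered at $-1$.
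Hence there is a unique $e_m\in I^{0,0}$ over $1$ with $Y_me_m=0$.

Let $\tilde F=e^{-i\delta}F$ be Deligne's $\RR$-splitting of $(M,F)$ \cite[Proposition 2.20]{CKS}.
The operator $\delta$ lowers both indices of the bigrading, preserves $H$ and commutes with the $T_k$.
The Deligne decomposition of $(M,\tilde F)$ is $e^{-i\delta}I^{p,q}$.
The filtrations $F$ and $\tilde F$ agree on the graded quotients of $M$, so $(T_1,\dots,T_d,\tilde F)$ again generates an admissible nilpotent orbit \cite[Proposition 4.66]{CKS}.

By uniqueness, $\tilde e_m:=e^{-i\delta}e_m$ is real.
It is killed by $Y_m$, so it lies in $e^{iY_m}\tilde F^0$.
By Theorem \ref{knu}, the sequence $e_m$ is bounded.
Moreover $e_m-\tilde e_m\in\Lambda$, so $\Im e_m\in\Lambda$.

The MHS $K$ has negative weights.
Thus the complex conjugate of $F^0K_{\CC}$ lies in $V$, and it meets $\Lambda$ trivially.
Comparing dimensions gives
$$K_{\CC}\cap V=\overline{F^0K_{\CC}}\oplus(K_{\CC}\cap\Lambda).$$
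Write $v=\bar f+\lambda$ accordingly, with $f\in F^0K_{\CC}$.
Then $c_m:=e_m+f+\bar f+\lambda$ has the required properties.
\end{proof}

\section{A limit theorem}
We keep the notation of Section \ref{seq}.

\begin{thm}\label{limit}
Let $s_m\in(\Delta^*)^n$ tend to $0$, with liftings $z_m$ whose real parts lie in $[0,1]$, and let $h_m\in E_{\ZZ}$ be over $1$.
Assume that the classes of $\exp(-N(z_m))h_m$ in $\cV$ converge to a point $v\in K_{\CC}/F^0$.
Then there exist $h\in E_{\ZZ}$, $a\in\ZZ_{>0}^n$ and $w\in\CC^n$ such that
\begin{enumerate}
\item $h_m=h$ for infinitely many $m$;
\item $N(a)h=0$;
\item $v$ is the class of $\exp(-N(w))h$.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Setting.}
We pass to a subsequence satisfying (\ref{expand}), regard $v$ as an element of $K_{\CC}\cap V$ by (\ref{triv}), and take $c_m$ as in Lemma \ref{lift}.
Put $u_m:=h_m-c_m\in H_{\CC}$.
Since $c_m$ is bounded and killed by $Y_m$, (\ref{beta}) gives
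\begin{equation}\label{eps}
\varepsilon_m:=\pi(\beta_me^{-iY_m}u_m)=\pi(\beta_me^{-iY_m}h_m)-\pi(\beta_mc_m)\to0.
\end{equation}
We show that $u_m=0$ for all large $m$.

Suppose not.
Fix a norm on $H_{\CC}$ and put $\rho_m:=\|g_mu_m\|$.
After passing to a subsequence, we may assume that $\rho_m>0$, that
$$g_mu_m/\rho_m\to\hat u\neq0,$$
and that each ratio $\tau^l_m/\rho_m$ with $H_l\neq0$ has a limit in $[0,\infty]$.
Define
$$U:=\bigoplus_{\tau^l_m/\rho_m\to0}H_l.$$
If $H_l$ occurs in this sum, so does every nonzero $H_{l'}$ with $l'_k\leq l_k$ for all $k$.
Hence $U$ is a sum of subspaces of the form $\bigcap_kW^k_{l_k}$.
In particular, $U$ is rational, and $U_{\CC}$ is stable under the $T_k$, under $\pi$ and under $g_m$.

Let $P$ be the projection of $H_{\CC}$ with kernel $U_{\CC}$ onto the sum of the remaining $H_{l,\CC}$.
For a sequence $\xi_m\in H_{\CC}$, the definition of $U$ gives:
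\begin{itemize}
\item[(a)] if $g_m\xi_m=O(\rho_m)$, then $\xi_m$ is bounded modulo $U_{\CC}$;
\item[(b)] if $g_m\xi_m=o(\rho_m)$, then $\xi_m\to0$ modulo $U_{\CC}$;
\item[(c)] if $\xi_m$ is bounded, then $(1-P)g_m\xi_m/\rho_m\to0$.
\end{itemize}

\smallskip
{\it Step 1: the classes modulo $U$.}
By (a), $h_m=c_m+u_m$ is bounded modulo $U$.
Since $U$ is rational, the image of $E_{\ZZ}$ in $E_{\RR}/U$ is discrete.
We may therefore assume that $h_m$ is constant modulo $U$.

We have $Y_mh_m=Y_mu_m$, and $g_mY_mu_m=O(\rho_m)$ by Lemma \ref{rescale}(1).
By (a), $\sum_kt_kT_kh_m$ is bounded modulo $U$.
The vectors $T_kh_m$ are constant modulo $U$, and $t_1\gg\dots\gg t_d\gg1$.
Hence $T_kh_m\in U$ for all $k$, and so
\begin{equation}\label{modU}
e^{-iY_m}u_m\equiv u_m\pmod{U_{\CC}}.
\end{equation}

By Lemma \ref{rescale}(1) and (b), $(\beta_m-1)e^{-iY_m}u_m\to0$ modulo $U_{\CC}$.
Together with (\ref{eps}) and (\ref{modU}), this shows that $\pi(u_m)\to0$ modulo $U_{\CC}$.
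But $\pi(u_m)=\pi(h_m)-v$ is constant modulo $U_{\CC}$.
Therefore
\begin{equation}\label{inU}
\pi(u_m)\in U_{\CC},\qquad\pi(e^{-iY_m}u_m)\in U_{\CC}.
\end{equation}

\smallskip
{\it Step 2: $\hat u$ lies in $e^{i\hat N}\hat F^0$.}
Let $\hat\pi:=\lim g_m\pi g_m^{-1}$.
By Lemma \ref{rescale}(2), it has kernel $\hat F^0$ and commutes with $P$.
Applying $g_m/\rho_m$ to (\ref{inU}) and taking limits, we get
\begin{equation}\label{hat}
P\hat\pi(\hat u)=0,\qquad P\hat\pi(e^{-i\hat N}\hat u)=0.
\end{equation}
On the other hand, $\hat\pi(e^{-i\hat N}\hat u)=\lim g_m\varepsilon_m/\rho_m$ by Lemma \ref{rescale}(1).
This vector is killed by $1-P$, by (c).
Hence it is zero, that is, $\hat u\in e^{i\hat N}\hat F^0$.

\smallskip
{\it Step 3: $\hat u$ is real.}
The sequence $\Im u_m=-\Im c_m$ is bounded and lies in $\Lambda$.
Since $g_m$ is real, Lemma \ref{rescale}(2) and (c) give
$$\Im\hat u\in\bigoplus_{p,q<0}\hat I^{p,q},\qquad\Im\hat u=\Im P\hat u.$$
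By the first equation in (\ref{hat}), $P\hat u\in\hat F^0$.
So $\Im\hat u$ also lies in $\hat F^0+\overline{\hat F^0}$, which is the sum of the $\hat I^{p,q}$ with $p\geq0$ or $q\geq0$.
Hence $\Im\hat u=0$.

\smallskip
{\it Conclusion.}
Steps 2 and 3 contradict Lemma \ref{rescale}(3).
Thus $h_m=c_m$ for large $m$.
This sequence is bounded and integral, so it takes some value $h$ infinitely often.
The equation $\pi(h)=v$ is assertion (3), by (\ref{triv}).
The equation $Y_mh=0$ shows that the rational subspace $\{a\in\RR^n\mid N(a)h=0\}$ contains a vector with positive coordinates.
It then contains a vector in $\ZZ^n_{>0}$.
\end{proof}

For $a\in\ZZ^n_{>0}$ and $w\in\CC^n$, consider the test disk defined for small $|t|$ by
\begin{equation}\label{disk}
\gamma_{a,w}(t):=\bigl(e^{2\pi iw_1}t^{a_1},\dots,e^{2\pi iw_n}t^{a_n}\bigr).
\end{equation}
Its monodromy logarithm is $N(a)$ and its limiting Hodge filtration is $F_w$.
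Theorem \ref{limit} says that every limit point of the graph of $\nu$ in $J^0_0$ is reached along one of these disks.

\section{A criterion for separation}
We return to an arbitrary boundary and arbitrary monodromy.
We call two points {\it inseparable} if they have no disjoint neighborhoods.

\begin{thm}\label{main}
Two points $x_1,x_2\in J_s$ are inseparable if and only if $\gamma^*x_1=\gamma^*x_2$ for some test disk $\gamma$ at $s$.
In particular, $J$ is Hausdorff if and only if $\gamma^*$ is injective for every test disk $\gamma$.
\end{thm}

\subsection{Proof of the main theorem}
Write $x_1=\langle\nu_1\rangle_s$ and $x_2=\langle\nu_2\rangle_s$, and put $\nu:=\nu_1-\nu_2$.

Assume that $\gamma^*x_1=\gamma^*x_2$.
Since $\sigma$ is proper and surjective, we may replace $\gamma(t)$ by some $\gamma(t^k)$ and assume that it lifts to a disk $\gamma'$ in $S'$.
By (\ref{zero}), $\gamma^*\cE$ has an invariant integral section over $1$ whose class in $\gamma'^*\cV$ vanishes at $t=0$.
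Hence $\nu(\gamma(t))$ tends to $0\in J^0_s$ as $t\to0$.
The points
$$\nu_1(\gamma(t))=\nu(\gamma(t))+\nu_2(\gamma(t))$$
converge to $x_1$ in the chart of $\nu_1$ and to $x_2$ in the chart of $\nu_2$.
So $x_1$ and $x_2$ are inseparable.

Conversely, assume that they are inseparable.
Fix a distance on $S$ and a Hermitian metric on $\cV$.
Let $X_m\subset X$ be the image of the set of vectors in $B$ of norm $<1/m$ whose base point in $S$ has distance $<1/m$ from $s$.
This is an open set containing $q^{-1}(0)$, where $0\in J^0_s$.
By Lemma \ref{closed}, the set $O_m:=J^0\setminus q(X\setminus X_m)$ is an open neighborhood of $0$, and $q^{-1}(O_m)\subset X_m$.

The open sets $O_m+\langle\nu_1\rangle$ and $O_m+\langle\nu_2\rangle$ intersect.
Since $J|_{S^*}$ is dense, they intersect over a point $s_m\in S^*$.
Choose $s'_m\in\sigma^{-1}(s_m)$.
Then $\nu(s_m)$ has a representative of norm $<2/m$ in $\cV_{s'_m}$.
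After passing to a subsequence, $s'_m$ converges to a point $s'\in\sigma^{-1}(s)$.

Take coordinates centered at $s'$ in which the boundary is a union of coordinate hyperplanes.
After moving $s'_m$ slightly, we may assume that none of its coordinates is zero.
Now apply Theorem \ref{limit} to $\sigma^*\nu$, with $v=0$.
We obtain $a$, $w$ and an integral element $h$ over $1$ with
\begin{equation}\label{output}
N(a)h=0,\qquad h\in F_w^0.
\end{equation}
For the test disk $\gamma:=\sigma\circ\gamma_{a,w}$, (\ref{zero}) gives $\langle\gamma^*\nu\rangle_0=0$.
Therefore $\gamma^*x_1=\gamma^*x_2$. \qed

\subsection{Torsion components and limiting Hodge classes}

\begin{cor}\label{torsion}
If $x_1,x_2\in J_s$ are inseparable and $x_1-x_2$ has finite order in $G_s$, then $x_1=x_2$.
In particular, $J^0$ is Hausdorff, and so is the subspace of $J$ formed by the torsion components of the fibers.
\end{cor}
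\begin{proof}
Write $x_1-x_2=\langle\nu\rangle_s$, and take a test disk $\gamma$ with $\langle\gamma^*\nu\rangle_0=0$.
Let $K'\subset L'$ be the invariants of $\gamma^*\cH\subset\gamma^*\cE$.
There is an integral $h\in L'\cap F^0$ over $1$.

Since the singularity of $\nu$ is torsion, $L_{s,\QQ}\to\QQ$ is surjective.
Hence $L'_{\QQ}/L_{s,\QQ}\cong K'_{\QQ}/K_{s,\QQ}$ has negative weights, and the image of $h$ in it vanishes.
So $h\in L_s\cap F^0$, and $\langle\nu\rangle_s=0$ by (\ref{zero}).
\end{proof}

In the next two corollaries, $S^*=(\Delta^*)^n$ and the monodromy is unipotent.
Allowing some $N_j$ to vanish, they apply at every point of a normal crossing boundary.

\begin{cor}\label{criterion}
The fiber $J_0$ contains two distinct inseparable points if and only if there exist a germ of ANF at $0$, an element $h\in E_{\QQ}$ over $1$, $a\in\ZZ^n_{>0}$ and $w\in\CC^n$ such that
\begin{enumerate}
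\item $N_jh\neq0$ for some $j$;
\item $\sum_ja_jN_jh=0$;
\item $N_jh\in F_w^{-1}$ for all $j$.
\end{enumerate}
\end{cor}
\begin{proof}
Two distinct inseparable points give (\ref{output}).
This implies (2) and (3).
It implies (1) by (\ref{zero}), because the points are distinct.

Conversely, assume (1)--(3) for a germ $\nu$.
After replacing $\nu$ by a multiple, we may assume that $h$ is integral.

Suppose that some $h_0\in E_{\QQ}$ over $1$ is killed by all the $N_j$.
Then $h-h_0$ lies in $H_{\QQ}\cap\Ker N(a)\subset M_{-1}$.
So each $N_jh$ is a real vector in $M_{-3}\cap F_w^{-1}$, and hence is zero.
This contradicts (1).
Thus $\nu$ is singular at $0$, and the common kernel of the $N_j$ on $E_{\CC}$ is $K_{\CC}$.

The morphism of MHS $(N_1,\dots,N_n):E\to E(-1)^n$ is strict.
By (3), there is therefore $\kappa\in K_{\CC}$ with $h\equiv\kappa$ modulo $F^0_w$.
By (2), the distinct points $\langle\nu\rangle_0$ and $\langle\nu_{\kappa}\rangle_0$ have the same image under $\gamma_{a,w}^*$.
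They are inseparable by Theorem \ref{main}.
\end{proof}

\begin{cor}[Classical case]\label{classical}
Assume that $H_{\QQ}\cap\Ker N(a)=K_{\QQ}$ for some $a\in\ZZ^n_{>0}$.
This holds if $\cH$ comes from a family of abelian varieties.
Then any two distinct points of $J_0$ can be separated if and only if $G_0$ is finite.
\end{cor}
\begin{proof}
For abelian varieties, the symmetric forms defined by the $N_j$ and the polarization are semidefinite of the same sign.
This gives the assumption.

If $G_0$ is finite, we apply Corollary \ref{torsion}.
Otherwise some $\nu$ has a non-torsion singularity.
By admissibility, there is $h\in E_{\QQ}$ over $1$ with $N(a)h=0$.
The sub-MHS $\Ker N(a)\subset E_{\QQ}$ is an extension of $\QQ(0)$ by $K_{\QQ}$, so $h\in F_0^0+K_{\CC}$.
The conditions of Corollary \ref{criterion} then hold with $w=0$.
\end{proof}

Let $\bar J$ be Schnell's identity component.
It is a Hausdorff analytic space, nonsingular ANF extend to holomorphic sections of it, and there is a continuous map $\bar J\to J^0$ compatible with these sections \cite[\S 3]{Sc}.

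\begin{cor}\label{analytic}
Assume that the boundary has normal crossings, the monodromy is unipotent and $J$ is Hausdorff.
Then $\bar J$ is the identity component of a Hausdorff analytic space over $S$ to which every ANF extends as a holomorphic section.
\end{cor}
\begin{proof}
Take one copy of $\bar J|_O$ for each ANF on an open set $O$, and glue the copies by translations as in Definition \ref{neron}.
The resulting space maps continuously to $J$.
Two points over $s$ with the same class in $G_s$ lie in one Hausdorff chart.
Two points with different classes have different images in $J$, and so can be separated.
\end{proof}

\begin{rem}
In the unipotent normal crossing case, one can also give $B\subset\cV$ the strong topology of \cite[\S 3.1]{KU}, as is done over a disk in \cite{Ha}.
This topology is finer than the ordinary one, and holomorphic maps from a disk to $\cV$ with image in $B$ remain continuous for it.
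By the proof of Theorem \ref{main}, the two topologies on $J$ have the same inseparable pairs.
\end{rem}

\subsection{An example with infinitely many components}
Let $A:=\ZZ[\xi,\eta]/(\xi^3,\eta^2)=\bigoplus_{k=0}^3A_k$, graded by degree.
We give $A_k$ the Hodge type $(1-k,1-k)$, and write $F_A$ for the resulting Hodge filtration.
Rationally, and up to a Tate twist, $(A,\xi,\eta,F_A)$ is the tensor product of the symmetric square of the standard rank two nilpotent orbit with a second copy of that orbit.
Hence $\exp(z_1\xi+z_2\eta)F_A$ is a polarized Hodge structure of weight $-1$ when $\Im z_1,\Im z_2>0$.

We put $H_{\ZZ}:=A\otimes\ZZ^2$, with the standard form on $\ZZ^2$, and
$$N_1:=6(\xi+\eta),\qquad N_2:=6\xi,\qquad R:=\begin{pmatrix}0&1\\1&1\end{pmatrix}.$$
The operators $N_j$ act on the first factor, and $\exp(N_j)$ preserves $H_{\ZZ}$.
Let $\cH$ be defined by the period map
$$\exp(z_1N_1+z_2N_2+iN_1\otimes R)\,(F_A\otimes\CC^2).$$
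The matrix $R$ is symmetric, with irrational eigenvalues $r_{\pm}=(1\pm\sqrt5)/2$.
Over $\RR$, this period map is the orthogonal sum of the two nilpotent orbits $\exp((z_1+ir_{\pm})N_1+z_2N_2)F_A$.
So $\cH$ is a VHS of weight $-1$ over a product of two small punctured disks.

\begin{prop}\label{example}
For this VHS, $G_0$ is infinite and $J$ is Hausdorff.
Consequently, all its ANF are graphed by a Hausdorff analytic space with identity component $\bar J$.
\end{prop}
\begin{proof}
For $a\in\QQ^2$ with $a_1>0$ and $a_2\geq0$, the map $N(a):A_{1,\QQ}\to A_{2,\QQ}$ is bijective.
The kernel of $N(a)$ on $A_{\QQ}$ is $\QQ\alpha_a\oplus A_{3,\QQ}$ for some nonzero $\alpha_a\in A_2$.
For $N_1$ we may take $\alpha:=\xi^2-\xi\eta$.

We first construct a non-torsion singularity.
Fix $0\neq b_0\in\ZZ^2$.
On $E_{\ZZ}=H_{\ZZ}\oplus\ZZ e$, put
$$N_1e=0,\qquad N_2e=6\alpha\otimes b_0=N_2((\xi-\eta)\otimes b_0).$$
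Extend the filtration $\Psi(0)$ by placing $e$ in $F^0$, and take the nilpotent orbit that it generates.
Since $N_1\alpha=0$, the two operators commute and $N_2e\in F^{-1}$.
Their exponentials preserve $E_{\ZZ}$.
We have $N(a)e\in N(a)H_{\RR}$ for every $a\in\RR^2_{\geq0}$, so the relative weight filtrations exist.
Thus we have an ANF.

If $e+u$ is killed by $N_1$, where $u\in H_{\QQ}$, then $u\in(\QQ\alpha\oplus A_{3,\QQ})\otimes\QQ^2$.
The component of $N_2(e+u)$ in degree $2$ is then $6\alpha\otimes b_0\neq0$.
Hence the singularity is not torsion, and $G_0$ is infinite.

Next, suppose that some germ of ANF at $0$ admits $h$, $a$ and $w$ as in Corollary \ref{criterion}.
By conditions (1) and (2), the vector $c:=N_2h\in H_{\QQ}$ is nonzero and is killed by $N(a)$.
So
$$c=\alpha_a\otimes b+c_3,\qquad b\in\QQ^2,\quad c_3\in A_3\otimes\QQ^2.$$
Condition (3) says that $\exp(-N(w)-iN_1\otimes R)c$ has no component in degree $3$, that is,
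$$c_3=N(w)\alpha_a\otimes b+iN_1\alpha_a\otimes Rb.$$
Taking imaginary parts, we get
$$N(\Im w)\alpha_a\otimes b+N_1\alpha_a\otimes Rb=0.$$
We have $N_1\alpha_a\neq0$.
Otherwise $\alpha_a$ would be killed by both $\xi$ and $\eta$, which is impossible for a nonzero element of $A_2$.
Since $A_3$ has rank one, $Rb$ is a real multiple of $b$.
But $R$ has no rational eigenvector, so $b=0$.
Then $c_3=0$ and $c=0$, a contradiction.
Thus any two distinct points of $J_0$ can be separated.

At the other boundary points $s$ the divisor is smooth, so $G_s$ is finite by admissibility, and Corollary \ref{torsion} applies.
Hence $J$ is Hausdorff.
The last assertion follows from Corollary \ref{analytic}.
\end{proof}

\end{document}
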